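\documentclass[11pt,oneside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\RR^d}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Sharp versus plain Gaussian estimates\\
for Schr\"odinger heat kernels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jakubowski and Szczypkowski found the dimensions in which, for $V\le 0$, plain
Gaussian estimates of the heat kernel of $\Delta+V$ imply sharp ones, locally or
globally in time. We give a short self-contained proof of their theorem. One
family of potentials with Gaussian cross-sections yields all the
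counterexamples, and the planar case rests on the monotonicity of one integral.
\end{abstract}

\section{Introduction and main results}

Fix a dimension $d\ge1$ and write the Gauss--Weierstrass kernel as
\[
g(t,x,y)=g_t(y-x),\qquad g_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/(4t)},\qquad
t>0,\ x,y,z\in\Rd .
\]
For a Borel function $V\colon\Rd\to\RR$, a \emph{heat kernel} of $\Delta+V$ is a
Borel function $G\ge0$ that solves the Duhamel equation
\begin{equation}\label{duhamel}
G(t,x,y)=g(t,x,y)+\int_0^t\int_{\Rd}G(s,x,z)V(z)g(t-s,z,y)\,dz\,ds,
\qquad t>0,\ x,y\in\Rd .
\end{equation}
Let $T\in(0,\infty]$. We say that \emph{sharp} Gaussian estimates hold up to
time $T$ if there are a heat kernel $G$ and constants $0<c_1\le c_2<\infty$ with
\begin{equation}\label{sharp}
c_1\,g(t,x,y)\le G(t,x,y)\le c_2\,g(t,x,y)
\end{equation}
for all finite $t\in(0,T]$ and all $x,y\in\Rd$. \emph{Plain} Gaussian estimates
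ask only that, for some $0<\varepsilon_1\le1\le\varepsilon_2<\infty$,
\begin{equation}\label{plain}
c_1(4\pi t)^{-d/2}e^{-\frac{|y-x|^2}{4t\varepsilon_1}}\le G(t,x,y)\le
c_2(4\pi t)^{-d/2}e^{-\frac{|y-x|^2}{4t\varepsilon_2}} .
\end{equation}
The estimates are called \emph{local} in time if $T<\infty$ and \emph{global}
if $T=\infty$. Our aim is a simple proof of the following result of Jakubowski
and Szczypkowski \cite[Theorem~1]{JS}.

\begin{thm}\label{thm:table}
The table below tells whether \eqref{sharp} and \eqref{plain} are equivalent for
all $V\le0$.
\begin{center}
\upshape
\begin{tabular}{|c|c|c|}
\hline
dimension & local in time & global in time\\
\hline\hline
$d\ge4$ & No & No\\ \hline
$d=3$ & No & Yes\\ \hline
$d=2$ & Yes & Yes\\ \hline
$d=1$ & Yes & Yes\\ \hline
\end{tabular}
\end{center}
\end{thm}

Sharp estimates are governed by the potential of $V$ along Gaussian bridges
\cite{Z,BHJ,BDS},
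\[
S(V,t,x,y)=\int_0^t\int_{\Rd}\frac{g(s,x,z)g(t-s,z,y)}{g(t,x,y)}\,|V(z)|\,dz\,ds .
\]
Put $\|S(V,t)\|_\infty=\sup_{x,y}S(V,t,x,y)$ and
$\|S(V)\|_{T,\infty}=\sup_{0<t\le T}\|S(V,t)\|_\infty$. Plain estimates are
governed by
\[
A(V,T)=\sup_{x\in\Rd}\int_0^T P_s|V|(x)\,ds,\qquad\text{where } P_sf=g_s*f .
\]
The Kato class $\pK_d$ consists of those $V$ for which $A(V,t)\to0$ as
$t\to0^+$, see \cite{AS}. For $V$ of one sign, $A(V,\infty)$ is the norm
$\|\Delta^{-1}V\|_\infty$ of the Newtonian potential. We also prove the three
finer results \cite[Theorems~2--4]{JS} that lie behind the table.

\begin{thm}\label{thm:d4}
For each $d\ge4$ some function $V\le0$ in $\pK_d$ has $\supp V\subseteq B(0,1)$
and $\|\Delta^{-1}V\|_\infty<\infty$, while $\|S(V,t)\|_\infty=\infty$ for all
$t>0$.
\end{thm}

\begin{thm}\label{thm:d3}
Some function $V\le0$ in $\pK_3$ has $\|S(V,t)\|_\infty=\infty$ for all $t>0$.
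\end{thm}

\begin{thm}\label{thm:d12}
If $d\le2$, then with an absolute constant $c$,
\[
c^{-1}A(V,T)\le\|S(V)\|_{T,\infty}\le c\,A(V,T)\qquad\text{for all $V$ and $T>0$}.
\]
\end{thm}

In \cite{JS} the argument passes through a chain of comparable tests for
\eqref{sharp}. The chain ends with an explicit kernel, which is found from
estimates of Bessel functions. In the plane that kernel is controlled by
covering parabolic layers with rectangles. For $d=3$ a potential is assembled
from cylinders and estimated by rearrangement, and for $d\ge4$ a different
example is taken from \cite[Proposition~1.6]{BDS}. We need none of these steps;
in particular, we neither use nor reprove the kernel test
\cite[Theorem~5]{JS}. Apart from standard integration theory, we use only the
Markov property of the Brownian bridge and the formula for the resolvent of
$\Delta$ in $\RR^3$.

The simplification comes from two observations. First, if the cross-sections of
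a potential are Gaussian, with a slowly changing variance, then the semigroup
property computes both $A$ and $S$ up to constants. This settles all dimensions
$d\ge3$ at once (Lemma~\ref{lem:example}). Second, a change of variables shows
that the function $H$ in \eqref{H} decreases. The planar kernel can therefore be
summed over unit squares by the integral test.

Several other ingredients are borrowed. Replacing bridges by constant drifts
goes back to Zhang \cite{Z} and to Milman and Semenov \cite{MS}, and our quantity
$R$ is $r_*$ of \cite{JS}. The lower bound $G\ge e^{-S}g$ and the resulting test
for \eqref{sharp} appear in \cite{Z,BHJ,BDS}. The test for \eqref{plain} is
classical, see \cite{MS,ZZ,BS}. So is the global case of $d=3$, for which we use
the known argument, see \cite{MS,BDS}. For the local case of $d=3$ the authors of
\cite{JS} also point to \cite[Theorem~1B]{MS}. Our example keeps the parabolic
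shape used in \cite{BDS,JS} and a logarithmic weight as in \cite{JS}, and the
final truncation, dilation and summation follow those papers. Separating the
singularity of a kernel from a monotone tail is in the spirit of
\cite[Lemma~4.2]{BS}. The attributions to \cite{MS,Z,ZZ} are as recorded in
\cite{BDS,JS}. All the facts that we take from these works are proved below.

Section~\ref{sec:prel} contains two estimates of $S$, and
Section~\ref{sec:tests} turns them into tests for \eqref{sharp} and
\eqref{plain}. Theorems~\ref{thm:d4}--\ref{thm:d12} are proved in
Section~\ref{sec:proofs}, and Theorem~\ref{thm:table} in
Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prel}

\subsection{Bridges and constant drifts}

From now on $f=|V|$. For $t\in(0,\infty]$ and $x,v\in\Rd$ let
\[
I(V,t,x,v)=\int_0^tP_sf(x+sv)\,ds,\qquad R(V,t)=\sup_{x,v\in\Rd}I(V,t,x,v).
\]
We omit $V$ when it is fixed. The quantity $A(t)$ is the same supremum taken with
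$v=0$, so $A\le R$. Both $A$ and $R$ are nondecreasing, and their values at
$\infty$ are the limits of their values at finite times. By the semigroup
property,
\begin{equation}\label{shift}
\int_t^{t+u}P_sf(x+sv)\,ds=\int_{\Rd}g_t(b)\,I(u,x+tv+b,v)\,db .
\end{equation}
Hence $A$ and $R$ are subadditive. In particular, each of them is finite at all
finite times or at none. For $V^\lambda(z)=\lambda^2V(\lambda z)$, $\lambda>0$,
we have $I(V^\lambda,t,x,v)=I(V,\lambda^2t,\lambda x,v/\lambda)$, so
\begin{equation}\label{scaling}
A(V^\lambda,t)=A(V,\lambda^2t),\qquad R(V^\lambda,t)=R(V,\lambda^2t).
\end{equation}
We shall also use the evident inequality
\begin{equation}\label{doubling}
g_s\le2^{d/2}g_u,\qquad s\le u\le2s .
\end{equation}

\begin{lem}\label{lem:SR}
For $0<t<\infty$, $x,y\in\Rd$ and $v=(y-x)/t$,
\begin{equation}\label{SI}
2^{1-d/2}I(t/4,x,2v)\le S(V,t,x,y)\le2^{d/2}\big[I(t/2,x,v)+I(t/2,y,-v)\big].
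\end{equation}
Consequently,
\begin{equation}\label{SR}
2^{-1-d/2}R(t)\le\|S(V,t)\|_\infty\le2^{1+d/2}R(t).
\end{equation}
\end{lem}

\begin{proof}
Completing the square gives $S(V,t,x,y)=\int_0^tP_{s(t-s)/t}f(x+sv)\,ds$. For
$s\le t/2$ the number $s(t-s)/t$ lies in $[s/2,s]$, so by \eqref{doubling},
\[
2^{-d/2}P_{s/2}f\le P_{s(t-s)/t}f\le2^{d/2}P_sf .
\]
The substitution $s\mapsto t-s$ turns the integral over $(t/2,t)$ into one over
$(0,t/2)$, with $(y,-v)$ in place of $(x,v)$. This proves \eqref{SI}. Taking
suprema and using $R(t)\le4R(t/4)$ we get \eqref{SR}.
\end{proof}

\subsection{A logarithmic bound}

\begin{lem}\label{lem:log}
For $0<t<\infty$ and $x,y\in\Rd$,
\[
S(V,t,x,y)\le2^{d+1}A(t)\Big[2+\log\Big(1+\frac{|y-x|^2}{t}\Big)\Big].
\]
\end{lem}

\begin{proof}
Let $v\in\Rd$ and $\delta=t/(1+t|v|^2)$. If $s\le\delta$, then
$|z-sv|^2\ge|z|^2/2-s^2|v|^2\ge|z|^2/2-s$, so
$g_s(z-sv)\le2^{1+d/2}g_{2s}(z)$. Thus
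\[
I(\delta,x,v)\le2^{d/2}A(2\delta)\le2^{1+d/2}A(t).
\]
If $\delta<s\le t$, then \eqref{doubling} and \eqref{shift} give
$P_sf\le2^{d/2}s^{-1}\int_s^{2s}P_uf\,du\le2^{d/2}A(t)/s$. Altogether,
$I(t,x,v)\le2^{d/2}A(t)[2+\log(1+t|v|^2)]$, and we apply \eqref{SI}.
\end{proof}

\section{Tests for sharp and plain bounds}\label{sec:tests}

In this section $V\le0$. Let $\EE^t_{x,y}$ be the expectation for the Brownian
bridge $X$ from $x$ to $y$ in time $t$, normalized so that $X_s$ has the density
$g(s,x,\cdot)g(t-s,\cdot,y)/g(t,x,y)$. Then
$S(V,t,x,y)=\EE^t_{x,y}\int_0^tf(X_s)\,ds$. The Markov property says that, given
$(X_r)_{s\le r\le t}$, the path $(X_r)_{0\le r\le s}$ is the bridge from $x$ to
$X_s$ in time $s$. We first check that every solution of \eqref{duhamel} is given
by the Feynman--Kac formula.

\begin{lem}\label{lem:FK}
If $A(1)<\infty$, then $\Delta+V$ has exactly one heat kernel, and
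$e^{-S}g\le G\le g$.
\end{lem}

\begin{proof}
Let $F(s,u)=\int_s^uf(X_r)\,dr$. By Lemma~\ref{lem:log}, $F(0,t)<\infty$ almost
surely under every bridge. Fix $x$ and put $q(t,y)=G(t,x,y)/g(t,x,y)$. Then
\eqref{duhamel} reads
\begin{equation}\label{q}
q(t,y)+\EE^t_{x,y}\int_0^tq(s,X_s)f(X_s)\,ds=1 .
\end{equation}
The function $q(t,y)=\EE^t_{x,y}e^{-F(0,t)}$ solves \eqref{q}, by the Markov
property and the identity $e^{-F(0,t)}+\int_0^te^{-F(0,s)}f(X_s)\,ds=1$. It
satisfies $e^{-S}\le q\le1$ by Jensen's inequality.

Now let $q\ge0$ be any solution. Write $\EE=\EE^t_{x,y}$, $q_s=q(s,X_s)$ and
$f_s=f(X_s)$. By \eqref{q} at the point $(s,X_s)$ and the Markov property,
\[
q_s+\EE\Big[\int_0^sq_uf_u\,du\ \Big|\ X_r,\ s\le r\le t\Big]=1 .
\]
Multiply by $f_se^{-F(s,t)}$, take expectations and integrate over $s\in(0,t)$.
Since $\int_u^tf_se^{-F(s,t)}\,ds=1-e^{-F(u,t)}$, Tonelli's theorem gives
\[
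\EE\int_0^tq_sf_se^{-F(s,t)}\,ds+\EE\int_0^tq_uf_u\big(1-e^{-F(u,t)}\big)\,du
=1-\EE e^{-F(0,t)} .
\]
By \eqref{q} the left-hand side is $1-q(t,y)$, which proves uniqueness.
\end{proof}

\begin{prop}\label{prop:tests}
Let $V\le0$ and $T\in(0,\infty]$.
\begin{enumerate}
\item[\rm(a)] The sharp estimates hold up to time $T$ if and only if
$R(T)<\infty$.
\item[\rm(b)] The plain estimates hold up to time $T$ if and only if
$A(T)<\infty$. In that case one may take $\varepsilon_2=1$ and any
$\varepsilon_1\in(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Every heat kernel satisfies, by \eqref{duhamel},
\begin{equation}\label{nec}
\int_0^t\int_{\Rd}G(s,x,z)f(z)g(t-s,z,y)\,dz\,ds\le g(t,x,y).
\end{equation}
Inserting the lower bound from \eqref{sharp} gives $S\le1/c_1$ up to time $T$, so
$R(T)<\infty$ by \eqref{SR}. Inserting the lower bound from \eqref{plain} and
integrating in $x$ gives $c_1\varepsilon_1^{d/2}A(T)\le1$.

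Conversely, if $R(T)<\infty$, then \eqref{sharp} follows from Lemma~\ref{lem:FK}
and \eqref{SR}. If $A(T)<\infty$, then Lemmas~\ref{lem:log} and~\ref{lem:FK}
give, up to time $T$,
\[
e^{-2N}\Big(1+\frac{|y-x|^2}{t}\Big)^{-N}g(t,x,y)\le G(t,x,y)\le g(t,x,y),
\qquad N=2^{d+1}A(T).
\]
This implies \eqref{plain}, because
$\inf_{\rho\ge0}e^{\eta\rho}(1+\rho)^{-N}>0$ for every $\eta>0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:d4}--\ref{thm:d12}}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:d4} and \ref{thm:d3}}

Put $T_3=1$, and $T_d=\infty$ for $d\ge4$. The idea of the next lemma is that a
path with a large drift along the first axis experiences the first coordinate as
time. We arrange that at time $s$ it meets a planar Gaussian of variance about
$s$, normalized so that $A$ stays bounded.

\begin{lem}\label{lem:example}
Let $d\ge3$. There are bounded Borel functions $f_a\ge0$, $a\ge1$, on $\Rd$ such
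that
\[
\sup_{a\ge1}A(f_a,T_d)<\infty\qquad\text{and}\qquad
\lim_{a\to\infty}R(f_a,1)=\infty .
\]
\end{lem}

\begin{proof}
Write $z=(z_1,z',z'')\in\RR\times\RR^2\times\RR^{d-3}$ and $e_1=(1,0,\dots,0)$.
Let $g^{(k)}_t$ be the kernel $g_t$ in dimension $k$, with $g^{(0)}_t=1$. For
$r\in\RR$ and $s>0$ put
\[
\tau(r)=\min\Big\{1,\frac{1+|r|}{a}\Big\},\qquad
\ell(r)=\log\Big(1+\frac1{\tau(r)}\Big),\qquad
\psi_s(r)=\frac1{(s+\tau(r))\,\ell(r)},
\]
and define
\[
f_a(z)=\frac{g^{(2)}_{\tau(z_1)}(z')\;g^{(d-3)}_1(z'')}{\ell(z_1)} .
\]
This function is bounded, since $\tau\ge1/a$ and $\ell\ge\log2$. By the semigroup
property in $z'$ and $z''$,
\[
P_sf_a(x)=g^{(d-3)}_{1+s}(x'')\int_\RR g^{(1)}_s(b)\,
\frac{g^{(2)}_{s+\tau(x_1+b)}(x')}{\ell(x_1+b)}\,db .
\]
Therefore
\begin{equation}\label{axis}
P_sf_a(x)\le P_sf_a(x_1e_1)
=\frac{g^{(d-3)}_{1+s}(0)}{4\pi}\int_\RR g^{(1)}_s(b)\,\psi_s(x_1+b)\,db .
\end{equation}

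Since $1+|r+b|\le(1+|r|)(1+|b|)$, the ratio of $\tau(r+b)$ and $\tau(r)$, in
either order, is at most $1+|b|$. Multiplying $\tau$ by $\kappa\ge1$ multiplies
$s+\tau$ by a number in $[1,\kappa]$. It multiplies $\log(1+1/\tau)$ by a number
in $[1/\kappa,1]$, because $u\mapsto\log(1+u)$ is concave and vanishes at $0$.
Hence
\[
(1+|b|)^{-1}\psi_s(r)\le\psi_s(r+b)\le(1+|b|)\,\psi_s(r).
\]
For $s\le1$ we have $\int g^{(1)}_s(b)(1+|b|)\,db\le1+\sqrt{2s}\le3$, and then
$\int g^{(1)}_s(b)(1+|b|)^{-1}db\ge1/3$ by Jensen's inequality. So there is a
constant $C$, depending only on $d$, such that
\begin{equation}\label{twosided}
C^{-1}\psi_s(r)\le P_sf_a(re_1)\le C\,\psi_s(r),\qquad 0<s\le1,\ r\in\RR .
\end{equation}

The choice of $\ell$ makes $\int_0^1\psi_s(r)\,ds=1$, so $A(f_a,1)\le C$ by
\eqref{axis} and \eqref{twosided}. Moreover, $\psi_s\le1/(s\log2)$, so
\eqref{axis} gives $P_sf_a\le(4\pi s)^{-(d-1)/2}/\log2$. For $d\ge4$ this bound
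is integrable over $(1,\infty)$. The first assertion follows.

For the second one take $x=0$ and $v=ae_1$. If $0<s\le1$, then
$\tau(as)=\min\{1,s+1/a\}\to s$ as $a\to\infty$. By \eqref{twosided} and Fatou's
lemma,
\[
\liminf_{a\to\infty}R(f_a,1)\ge\frac1C\liminf_{a\to\infty}\int_0^1\psi_s(as)\,ds
\ge\frac1C\int_0^1\frac{ds}{2s\log(1+1/s)}=\infty . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:d4} and \ref{thm:d3}]
Lemma~\ref{lem:example} provides $M<\infty$ and bounded functions $h_n\ge0$ with
\begin{equation}\label{hn}
A(h_n,T_d)\le M,\qquad R(h_n,1)>4^n,\qquad n=1,2,\dots
\end{equation}
If $d\ge4$, we may also assume that $h_n$ vanishes outside $B(0,1/2)$. Indeed, by
monotone convergence $h_n\ind_{B(0,\lambda/2)}$ satisfies \eqref{hn} for some
$\lambda\ge1$. Since $T_d=\infty$ and $R$ is nondecreasing, \eqref{scaling} shows
that $(h_n\ind_{B(0,\lambda/2)})^\lambda$ satisfies \eqref{hn} as well.

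Let $V=-\sum_{n\ge1}2^{-n}h_n$. Then $A(V,T_d)\le M$. In particular the series
converges almost everywhere, and we put $V=0$ where it diverges. If $d\ge4$, then
$\supp V\subseteq B(0,1)$ and $\|\Delta^{-1}V\|_\infty\le M$. For $t\le1$ and
every $m$,
\[
A(V,t)\le t\sum_{n\le m}\|h_n\|_\infty+2^{-m}M,
\]
so $V\in\pK_d$. Finally, $R(V,1)\ge2^{-n}R(h_n,1)>2^n$ for every $n$. By
subadditivity $R(V,t)=\infty$ for all $t>0$, and \eqref{SR} gives
$\|S(V,t)\|_\infty=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:d12}}

In view of \eqref{SR} and $A\le R$, it is enough to prove the following lemma.

\begin{lem}\label{lem:plane}
If $d\le2$, then $R(T)\le c\,A(T)$ for all $V$ and $T\in(0,\infty]$, with an
absolute constant $c$.
\end{lem}

\begin{proof}
A function on $\RR$ can be viewed as a function on $\RR^2$ that does not depend
on $z_2$, and this changes neither $A$ nor $R$. So let $d=2$. By \eqref{scaling}
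we may take $T=1$; the case $T=\infty$ follows by passing to the limit. After a
translation and a rotation, we have to estimate
\[
I(1,0,v)=\int_{\RR^2}k(z)f(z)\,dz,\qquad k(z)=\int_0^1g_s(z-sv)\,ds,
\]
where $v=(a,0)$. The case $a=0$ is trivial, so let $a>0$. For $r>0$ put
\begin{equation}\label{H}
H(r)=\int_0^1e^{-(r-sa)^2/(4s)}\,\frac{ds}s
=\int_0^{1/r}e^{-r(1-ua)^2/(4u)}\,\frac{du}u ,
\end{equation}
where we substituted $s=ru$. The second expression shows that $H$ decreases.
Integrating the first one in $r$, we get
\begin{equation}\label{sumH}
\sum_{i\ge1}H(i)\le\int_0^\infty H(r)\,dr
\le\int_0^1\sqrt{4\pi s}\,\frac{ds}s=4\sqrt\pi .
\end{equation}

Fix $z$. If $|z-sv|\ge|z|/2$, then $g_s(z-sv)\le4g_{4s}(z)$. Other values of $s$
exist only when $z_1>0$. They lie between $|z|/(2a)$ and $3|z|/(2a)$, and this
interval has measure $\log3$ with respect to $ds/s$. For $s\le1$ we also have
$g_s(z-sv)\le s^{-1}e^{-(z_1-sa)^2/(4s)}e^{-z_2^2/4}$. Therefore
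\[
k(z)\le\int_0^4g_s(z)\,ds+w(z),\qquad
w(z)=\ind_{z_1>0}\,\min\{\log3,H(z_1)\}\,e^{-z_2^2/4}.
\]
The first term contributes at most $A(4)\le4A(1)$ to $\int kf$. To deal with $w$,
tile the plane by the squares $Q=(i,i+1]\times(j,j+1]$, $i,j\in\mathbb Z$. The
monotonicity of $H$ and \eqref{sumH} give
\[
\sum_Q\sup_Qw\le\big(\log3+4\sqrt\pi\big)\cdot2\sum_{j\ge0}e^{-j^2/4},
\]
a finite bound that does not depend on $a$. If $p$ is the centre of $Q$, then
$\int_{1/2}^1g_s(z-p)\,ds\ge e^{-1/4}/(8\pi)$ for $z\in Q$, whence
$\int_Qf\le8\pi e^{1/4}A(1)$. Thus $\int wf$ is at most an absolute multiple of
$A(1)$.
\end{proof}

\section{A corollary and proof of Theorem \ref{thm:table}}\label{sec:final}

Proposition~\ref{prop:tests} and \eqref{SR} translate our examples into
statements about heat kernels.

\begin{cor}\label{cor}
Let $d\ge3$ and let $V$ be as in Theorem~\ref{thm:d4} or~\ref{thm:d3}. Then the
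sharp estimates fail for every $T>0$. The plain estimates hold, with
$\varepsilon_2=1$ and any $\varepsilon_1\in(0,1)$, for every $T<\infty$. If
$d\ge4$, they also hold for $T=\infty$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Corollary~\ref{cor} gives the three entries ``No''. By
Proposition~\ref{prop:tests} and $A\le R$, each entry ``Yes'' amounts to the
implication $A(T)<\infty\Rightarrow R(T)<\infty$. For $d\le2$ this is
Lemma~\ref{lem:plane}, for both finite and infinite $T$.

It remains to consider $d=3$ and $T=\infty$. In $\RR^3$ we have the resolvent
formula $\int_0^\infty e^{-\mu^2s}g_s(z)\,ds=e^{-\mu|z|}/(4\pi|z|)$ for
$\mu\ge0$ and $z\ne0$. Since $g_s(z-sv)=e^{z\cdot v/2}e^{-s|v|^2/4}g_s(z)$, it
yields
\[
\int_0^\infty g_s(z-sv)\,ds=\frac{e^{(z\cdot v-|z||v|)/2}}{4\pi|z|}
\le\frac1{4\pi|z|}=\int_0^\infty g_s(z)\,ds .
\]
Integrating against $f(x+z)\,dz$ we obtain $R(\infty)\le A(\infty)$.
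\end{proof}

\begin{thebibliography}{9}

\bibitem{AS}
M.~Aizenman and B.~Simon.
Brownian motion and Harnack inequality for Schr\"odinger operators.
\emph{Comm. Pure Appl. Math.}, 35:209--273, 1982.

\bibitem{BDS}
K.~Bogdan, J.~Dziuba\'nski, and K.~Szczypkowski.
Sharp Gaussian estimates for heat kernels of Schr\"odinger operators.
\emph{Integral Equations Operator Theory}, 91, 2019. arXiv:1706.06172.

\bibitem{BHJ}
K.~Bogdan, W.~Hansen, and T.~Jakubowski.
Time-dependent Schr\"odinger perturbations of transition densities.
\emph{Studia Math.}, 189:235--254, 2008.

\bibitem{BS}
K.~Bogdan and K.~Szczypkowski.
Gaussian estimates for Schr\"odinger perturbations.
\emph{Studia Math.}, 221:151--173, 2014.

\bibitem{JS}
T.~Jakubowski and K.~Szczypkowski.
Sharp and plain estimates for Schr\"odinger perturbation of Gaussian kernel.
arXiv:2012.06817, 2020.

\bibitem{MS}
P.~D. Milman and Yu.~A. Semenov.
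Heat kernel bounds and desingularizing weights.
\emph{J. Funct. Anal.}, 202:1--24, 2003.

\bibitem{Z}
Q.~S. Zhang.
A sharp comparison result concerning Schr\"odinger heat kernels.
\emph{Bull. London Math. Soc.}, 35:461--472, 2003.

\bibitem{ZZ}
Q.~S. Zhang and Z.~Zhao.
Estimates of global bounds for some Schr\"odinger heat kernels on manifolds.
\emph{Illinois J. Math.}, 44:556--573, 2000.

\end{thebibliography}

\end{document}
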